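\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Conditionally Convergent Perpetual Integrals]{Conditionally Convergent Perpetual Integrals for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We characterize the almost sure convergence of $\int_0^\infty f(\xi_s)\,ds$ for a L\'evy process $\xi$ and a function $f$ of arbitrary sign. If $\xi$ has exponent $\Psi$, mean in $(0,\infty)$ and a potential measure that is not singular, and $f$ is bounded and vanishes on $(-\infty,0)$, the criterion is
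\[
\int_0^\infty f(x)\,dx\ \text{ converges}\qquad\text{and}\qquad \int|\hat f(\lambda)|^2\,\Re\frac1{\Psi(\lambda)}\,d\lambda<\infty .
\]
When $\xi$ has local times we treat all locally integrable $f$, which removes the positivity assumption from a theorem of D\"oring and Kyprianou. We also prove a three-series theorem that holds for every L\'evy process in $\R^d$. The tools are Wiener's lemma, the Poisson equation and the Efron-Stein inequality.
\end{abstract}
\maketitle

Let $\xi$ be a L\'evy process, $f$ a real Borel function and
\[
A_t=\int_0^t f(\xi_s)\,ds .
\]
We say that $A$ \emph{converges} if $A_t$ has a finite limit as $t\to\infty$. D\"oring and Kyprianou \cite{DK} showed that, if $\xi$ has local times and mean $\mu\in(0,\infty)$ and $f$ is positive and locally integrable, then $A$ converges exactly when $\int^\infty f(x)\,dx<\infty$. This result and its later extensions decide absolute convergence. Here we decide convergence itself, which may be due to cancellation.

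\smallskip
Write $\E[e^{i\lambda\xi_t}]=e^{-t\Psi(\lambda)}$ and $U(dx)=\int_0^\infty\P(\xi_s\in dx)\,ds$, and let $\Lambda=\{\lambda:\Re\Psi(\lambda)>0\}$. This set is $\R\setminus\{0\}$ unless $\xi$ is a drift plus a lattice-valued process. The Fourier transform $\hat f(\lambda)=\int e^{-i\lambda x}f(x)\,dx$ is taken in the sense of tempered distributions. Put
\[
J(f)=\int_\Lambda|\hat f(\lambda)|^2\,\Re\frac1{\Psi(\lambda)}\,d\lambda
\]
if the restriction of $\hat f$ to $\Lambda$ lies in $L^2_{\rm loc}(\Lambda)$, and $J(f)=\infty$ otherwise. When $\xi$ drifts to $+\infty$, the values of $f$ on $(-\infty,0)$ do not affect convergence. In the first two theorems we therefore \emph{take $f=0$ on $(-\infty,0)$}, and we write $F(x)=\int_0^xf(y)\,dy$.

\begin{theorem}\label{thmB}
Let $\xi$ have mean $\mu\in(0,\infty)$, let $U$ not be singular with respect to Lebesgue measure, and let $f$ be bounded. Then $\P(A\text{ converges})=1$ if
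\begin{gather}
F(x)\text{ has a finite limit as }x\to\infty,\tag{T1}\label{T1}\\
J(f)<\infty,\tag{T2}\label{T2}
\end{gather}
and $\P(A\text{ converges})=0$ otherwise.
\end{theorem}

Local times are not needed here. For instance, gamma subordinators and compound Poisson processes with a jump density are allowed. If local times exist, $f$ may be unbounded. Let $Hh(x)=\E\int_0^\infty e^{-s}h(x+\xi_s)\,ds$.

\begin{theorem}\label{thmL}
Let $\xi$ have mean $\mu\in(0,\infty)$ and local times, and let $f$ be locally integrable. Then $\P(A\text{ converges})=1$ if
\begin{gather}
F*\ph(x)\text{ has a finite limit as }x\to\infty,\text{ for every }\ph\in C_c^\infty,\tag{T1$'$}\label{T1p}\\
J(f)<\infty,\tag{T2}\\
Hf\text{ is a bounded function that tends to $0$ at }+\infty,\tag{T3}\label{T3}
\end{gather}
and $\P(A\text{ converges})=0$ otherwise. If $\int_\R(1+\Re\Psi(\lambda))^{-1}d\lambda<\infty$, then \eqref{T3} follows from the other two conditions.
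\end{theorem}

Under \eqref{T1p} every $f*\ph=F*\ph'$ is bounded and has a limit at $+\infty$, which must be $0$. In particular $f$ is a bounded, hence tempered, distribution \cite[Chapter VI, \S8]{Schwartz}, so \eqref{T2} makes sense. The precise meaning of \eqref{T3} is that some bounded Borel function $v$ with $v(+\infty)=0$ satisfies $v*\ph=H(f*\ph)$ for all $\ph\in C_c^\infty$.

\smallskip
Our last result makes no assumption on $\xi$. As in Kolmogorov's three-series theorem, the conditions involve a truncation and refer only to the laws of single blocks. Let
\[
D_n=\sup_{2^n\le t\le2^{n+1}}|A_t-A_{2^n}|,\qquad Y_t=(-1)\vee(A_{2t}-A_t)\wedge1 .
\]

\begin{theorem}\label{thmK}
Let $\xi$ be any L\'evy process in $\R^d$ and $f:\R^d\to\R$ any Borel function with $\int_0^t|f(\xi_s)|\,ds<\infty$ a.s.\ for all $t$. Then $\P(A\text{ converges})=1$ if
\begin{gather}
\sum_{n\ge0}\P(D_n>\eps)<\infty\quad\text{for all }\eps>0,\tag{K1}\label{K1}\\
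\int_1^T\E[Y_t]\,\frac{dt}t\ \text{ has a finite limit as }T\to\infty,\tag{K2}\label{K2}\\
\int_1^\infty\Var(Y_t)\,\frac{dt}t<\infty,\tag{K3}\label{K3}
\end{gather}
and $\P(A\text{ converges})=0$ otherwise.
\end{theorem}

The theorems relate to earlier work as follows.

\smallskip
(i) For $f\ge0$, condition \eqref{T1p} says that $f$ is integrable. In the setting of Theorem \ref{thmL} this gives $\E[A_\infty]<\infty$, so the other two conditions are automatic and we recover \cite[Theorem 1]{DK}. Brownian motion with drift, spectrally negative processes and decreasing $f$ had been treated by Salminen/Yor \cite{SY}, Khoshnevisan/Salminen/Yor \cite{KSY} and Erickson/Maller \cite{EM}, respectively.

\smallskip
(ii) Kolb/Savov \cite{KS} dispensed with local times and the finite mean. For $\xi$ drifting to $+\infty$ and continuous $f\ge0$, they showed that $A$ converges if and only if $f$ is $U$-integrable outside some transient set. Baguley/D\"oring/Kyprianou \cite{BDK} extended this to measurable $f\ge0$ and standard Markov processes. Both papers rely on the monotonicity of $A$. Theorem \ref{thmK} needs neither a sign condition nor knowledge of the transient sets.

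\smallskip
(iii) For signed integrands, Cherny \cite{Cherny} studied principal values of Brownian integral functionals at a singularity of $f$. Dolgopyat/Sarig \cite{DS} showed that, for a uniformly elliptic Markov chain, an additive functional with bounded terms and bounded variance is, up to constants, a gradient plus a series with summable variances. The chain $(\xi_{2^n})$ need not be elliptic, and no gradient appears in Theorem \ref{thmK}. We know of no earlier test for conditional convergence for L\'evy processes with jumps.

\begin{rem}
For signed $f$ the answer depends on the process. In Theorem \ref{thmB} take $f(x)=x^{-a}\sin x$ for $x>0$, with $0<a<1$. Then \eqref{T1} holds, and
\[
\hat f(\lambda)=\tfrac{\Gamma(1-a)}{2i}\big((i(\lambda-1))^{a-1}-(i(\lambda+1))^{a-1}\big).
\]
The weight $\Re(1/\Psi)$ is integrable near $0$ and bounded away from the origin, so only the singularities at $\pm1$ matter. If $\Re\Psi(1)>0$, then $A$ converges if and only if $a>1/2$. If $\xi_t=t+2\pi N_t$ with $N$ a Poisson process, then $\Re\Psi$ has double zeros at $\pm1$ and $A$ converges for every $a$.

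Next let $f=F'$, where $F\in L^2$ is smooth, unbounded and supported in $(0,\infty)$. Then \eqref{T1p} holds and \eqref{T1} fails. For Brownian motion with drift $\mu$ we have $\Re(1/\Psi)=2/(\lambda^2+4\mu^2)$, so $A$ converges by Theorem \ref{thmL}. For $\xi_t=t$, condition \eqref{T2} is void and $A=F$ diverges. Thus in Theorem \ref{thmL} one can neither replace \eqref{T1p} by \eqref{T1} nor drop \eqref{T3}.
\end{rem}

\begin{rem}
Theorem \ref{thmB} fails for every process with $\mu\in(0,\infty]$ that it does not cover. If $U$ is singular, let $f$ be the indicator of a Lebesgue null set carrying $U$ on $(0,\infty)$. Then \eqref{T1} and \eqref{T2} hold but $A_\infty=\infty$. If $\mu=\infty$, the renewal theorem gives $U([x,x+1])\to0$. The indicator of a sufficiently sparse infinite union of unit intervals then violates \eqref{T1} although $\E[A_\infty]<\infty$.
\end{rem}

\section*{Proof of Theorems \ref{thmB} and \ref{thmL}}

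In all three theorems the convergence of $A$ is, up to a null set, a tail event of $\xi$. It has probability $0$ or $1$ by the Hewitt-Savage law, as in \cite[Lemma 5]{DK}. So we only need to characterize almost sure convergence.

We refer to the settings of Theorems \ref{thmB} and \ref{thmL} as cases (B) and (L), and treat them together. Write $(\F_t)$ for the augmented filtration of $\xi$, $(P_t)$ for its semigroup, and $A^x_t=\int_0^tf(x+\xi_s)\,ds$. For $\ph\in C_c^\infty$ let $h_\ph=h*\ph$. We fix a probability density $\ph_1\in C_c^\infty$ and put $\ph_n(x)=n\ph_1(nx)$. For a finite signed measure $m$, or an integrable function viewed as one, set
\[
mh(x)=\int h(x+y)\,m(dy),\qquad\tilde m(\lambda)=\int e^{i\lambda y}\,m(dy),
\]
and define $Uh$ in the same way.

In this notation $H$ is the law of $\xi$ at an independent standard exponential time. It has mean $\mu$, and $\tilde H=1/(1+\Psi)$ and $U=\sum_{n\ge1}H^{*n}$. In case (L), $H$ has a bounded density by \cite[Theorems V.1 and II.16]{Bertoin}. Since $H$ and $U$ have the same null sets, in both cases the singular part $H_s$ of $H$ has mass
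\[
\theta:=H_s(\R)<1 .
\]
Hence the singular part of $H^{*n}$ has mass at most $\theta^n$, and $\Psi(\lambda)\ne0$ for $\lambda\ne0$.

Let $\sigma^2$ be the Gaussian coefficient and $\Pi$ the L\'evy measure, so that $\int(|y|\wedge y^2)\,\Pi(dy)<\infty$. On the space $C_b^\infty$ of bounded smooth functions with bounded derivatives define
\begin{align*}
Lh(x)&=\mu h'(x)+\tfrac{\sigma^2}2h''(x)+\int\big(h(x+y)-h(x)-yh'(x)\big)\,\Pi(dy),\\
\Gamma h(x)&=\sigma^2h'(x)^2+\int\big(h(x+y)-h(x)\big)^2\,\Pi(dy),\qquad\En(h)=\int_\R\Gamma h(x)\,dx .
\end{align*}
On this space $H=(I-L)^{-1}$. By It\^o's formula,
\begin{equation}\label{ito}
h(x+\xi_t)-h(x)-\int_0^tLh(x+\xi_s)\,ds
\end{equation}
is a martingale with second moment $\int_0^tP_s\Gamma h(x)\,ds$. The integral of this moment over $x\in\R$ is $t\,\En(h)$.

\medskip
The first lemma is a form of Stone's decomposition \cite{Stone}. Its proof by Banach algebras is a known method, see \cite{Sgibnev}.

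\begin{lemma}\label{renewal}
There is a finite signed measure $\nu$ with
\[
\frac1{\tilde\nu(\lambda)}=\frac{\Psi(\lambda)}{1+\Psi(\lambda)}\Big(1-\frac1{i\lambda}\Big),\qquad\lambda\ne0,
\]
and the following hold.

(a) If $v$ is bounded and the improper integral $V(x)=\int_x^\infty v(y)\,dy$ exists and is bounded in $x$, then $g=\nu(v+V)$ satisfies $g-Hg=v$.

(b) $\delta_0+U=\nu+b(y)\,dy$, where $b$ is bounded and $b(+\infty)=1/\mu$. In particular, a bounded Borel function $q\ge0$ is integrable if $Uq$ is bounded.

(c) In case (L), $U$ has a bounded density, which is bounded away from $0$ near $+\infty$.
\end{lemma}

\begin{proof}
Let $\bar H(y)=H((y,\infty))$ for $y\ge0$ and $\bar H(y)=-H((-\infty,y])$ for $y<0$. This function is integrable with integral $\mu$. The measure $k=\delta_0-H+\bar H(y)\,dy$ has $\tilde k(0)=\mu$ and $\tilde k(\lambda)=(1-\tilde H(\lambda))(1-1/(i\lambda))$ for $\lambda\neq0$, so $\tilde k$ has no zeros. Since $\theta<1$, the measure $\delta_0-H_s$ has a convolution inverse, and $(\delta_0-H_s)^{-1}*k=\delta_0+\ell$ with $\ell\in L^1$. By Wiener's lemma, a measure of this form whose transform has no zeros has a finite measure as its inverse. Thus $k$ has an inverse $\nu$, and $\nu(\R)=1/\mu$.

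(a) We have $(V-HV)(x)=\int H(dy)\int_0^yv(x+z)\,dz=\bar Hv(x)$. Hence $(I-H)(v+V)=kv$, and we apply $\nu$.

(b) Let $v\ge0$ be bounded with compact support. The function $g$ in (a) is bounded and $g(+\infty)=0$. Therefore $H^ng\to0$ pointwise and $g=\sum_{n\ge0}H^nv=v+Uv$. This is the decomposition, with $b(y)=\nu((-\infty,y))$. If $a>0$ is such that $b\ge1/(2\mu)$ on $[a,\infty)$, then
\[
Uq(x)\ge\frac1{2\mu}\int_{x+a}^\infty q(y)\,dy-|\nu|(\R)\,\|q\|_\infty ,
\]
and we let $x\to-\infty$.

(c) By (b), $U=H*\nu+H*b$ has a bounded density. The density of $H$ is in $L^2$, so that of $H^{*2}$ is continuous and vanishes at infinity. Hence $U\ge H^{*2}*\nu+H^{*2}*b$, and the right side has a density tending to $1/\mu$ at $+\infty$.
\end{proof}

We will use two elementary facts about a bounded function $h$.

\smallskip
(F1) If $\hat h\in L^2_{\rm loc}(\Lambda)$, then on $\Lambda$ we have $\widehat{mh}=\tilde m\hat h$ for every finite signed measure $m$, and $\widehat{Lh}=-\Psi\hat h$ if $h\in C_b^\infty$. Indeed, $m$ and $L$ commute with convolution by any $\psi$ with $\hat\psi\in C_c^\infty(\Lambda)$, and $h*\psi$ is the inverse transform of a compactly supported $L^2$ function.

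\smallskip
(F2) If $h(+\infty)=0$ and $\hat h$ is supported in a closed discrete set, then $h=0$ a.e. Indeed, if $\hat\psi\in C_c^\infty(\R)$, then $h*\psi$ is bounded with finite spectrum. So it is a trigonometric polynomial that tends to $0$ at $+\infty$, and must vanish.

\begin{lemma}\label{energy}
If $h\in C_b^\infty$ and $h(+\infty)=0$, then
\[
\pi\,\En(h)=\int_\Lambda|\hat h|^2\,\Re\Psi\,d\lambda ,
\]
where the right side is read as $\infty$ if $\hat h\notin L^2_{\rm loc}(\Lambda)$.
\end{lemma}

\begin{proof}
Recall that $2\Re\Psi(\lambda)=\sigma^2\lambda^2+\int|e^{i\lambda y}-1|^2\,\Pi(dy)$. If $\Lambda$ is empty, both sides vanish. Otherwise $\R\setminus\Lambda$ is a proper closed subgroup of $\R$, hence discrete.

Suppose that $\En(h)<\infty$ and $\lambda_0\in\Lambda$. Either $\sigma>0$ and $h'\in L^2$, or there is $y$ with $e^{i\lambda_0y}\ne1$ and $h(\cdot+y)-h\in L^2$. In both cases $\hat h$ is square integrable near $\lambda_0$. So in proving the identity we may assume $\hat h\in L^2_{\rm loc}(\Lambda)$.

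Let $w$ be $h'$ or $h(\cdot+y)-h$. We claim that $2\pi\|w\|_2^2=\int_\Lambda|\hat w|^2$, finite or not. For $w\in L^2$ this is Plancherel's theorem. If the right side is finite, take $w_0\in L^2$ with $\hat w_0=\hat w$ on $\Lambda$. By (F2), $(w-w_0)*\ph=0$ for every $\ph\in C_c^\infty$, so $w\in L^2$. This proves the claim, and the lemma follows by Tonelli's theorem.
\end{proof}

We prove sufficiency first. The plan is to solve the Poisson equation $Lg=-f$, as in the martingale method of Gordin/Lif\v{s}ic \cite{GL}. Then $A_t+g(\xi_t)$ should be a martingale whose variance is controlled by $J(f)$.

For bounded $f$ the conditions \eqref{T1} and \eqref{T1p} are equivalent, because $F$ is Lipschitz and so $F*\ph_n\to F$ uniformly.

\begin{lemma}\label{poisson}
Assume \eqref{T1p} and \eqref{T2}, and in case (L) also \eqref{T3}. There is a bounded Borel function $g$ such that $g_n=g*\ph_n$ and $f_n=f*\ph_n$ satisfy
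\[
Lg_n=-f_n,\qquad\pi\,\En(g_n)\le J(f).
\]
In case (L), $g(+\infty)=0$. In case (B), the set $\{x>0:|g(x)|>\eps\}$ has finite Lebesgue measure for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $v=Hf$ in case (B), and let $v$ be given by \eqref{T3} in case (L). Then $v_\ph=Hf_\ph$ tends to $0$ at $+\infty$ for all $\ph\in C_c^\infty$. As $v$ is bounded, $\rho v(+\infty)=0$ for all $\rho\in L^1$.

The function $HF_{\ph_1}$ is a primitive of $v_{\ph_1}$. A primitive of $v-v_{\ph_1}$ is $v*\kappa$, where $\kappa(z)=1_{\{z\ge0\}}-\int_{-\infty}^z\ph_1$ is integrable. Both primitives are bounded and converge at $+\infty$. Hence $V(x)=\int_x^\infty v$ exists and is bounded, and we set $g=\nu(v+V)$. By dominated convergence,
\begin{equation}\label{weak}
\rho g(+\infty)=0\qquad\text{for all }\rho\in L^1,
\end{equation}
and $g(+\infty)=0$ in case (L).

Lemma \ref{renewal}(a) gives $H(f_\ph+Lg_\ph)=v_\ph-(I-H)g_\ph=0$, so $Lg_\ph=-f_\ph$. By (F1) and $V_\ph'=-v_\ph$, on $\Lambda$ we have
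\[
\widehat{g_\ph}=\tilde\nu\,\Big(1-\frac1{i\lambda}\Big)\frac{\hat f\hat\ph}{1+\Psi}=\frac{\hat f\hat\ph}{\Psi}.
\]
Since $|\hat\ph_n|\le1$, Lemma \ref{energy} yields $\pi\En(g_n)\le J(f)$.

It remains to prove the last assertion. Let $c=\|f\|_\infty$, so that $|P_tg_n-P_sg_n|\le c|t-s|$. It\^o's formula for $s\mapsto P_{t-s}g_n(x+\xi_s)$ and Jensen's inequality give
\begin{equation}\label{poincare}
\int_\R\Var\big(g_n(x+\xi_t)\big)\,dx=\int_0^t\En(P_sg_n)\,ds\le t\,\En(g_n).
\end{equation}
Fix $\delta>0$ and consider the convex function $\Phi(z)=((|z|-c\delta)^+)^2$. As $U$ is not singular, there is $s\ge0$ for which $\eta=\delta^{-1}\int_s^{s+\delta}\P(\xi_t\in\cdot)\,dt$ is not singular. Thus $\eta\ge\alpha\rho(z)\,dz$ for some $\alpha>0$ and some probability density $\rho$. For $t\in[s,s+\delta]$ and all $x,y,z$,
\[
\Phi\big(g_n(x+z)-g_n(x+y)\big)\le2\big(g_n(x+z)-P_tg_n(x)\big)^2+2\big(g_n(x+y)-P_sg_n(x)\big)^2 .
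\]
Integrate against $dx\,\P(\xi_t\in dz)\,\P(\xi_s\in dy)$, average over $t$ and use \eqref{poincare}. Since $g_n\to g$ a.e., Fatou's lemma gives
\[
\iiint\Phi\big(g(x+z)-g(x+y)\big)\,dx\,\eta(dz)\,\P(\xi_s\in dy)\le\frac{4(s+\delta)}\pi J(f).
\]
Choose $y$ for which the inner double integral is finite. By Jensen's inequality,
\[
\int_\R\Phi\big(\rho g(x)-g(x+y)\big)\,dx<\infty .
\]
Together with \eqref{weak}, this shows that $\{x>0:|g(x)|>(c+1)\delta\}$ has finite measure. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmL}, Sufficiency]
Let $g$ be as in Lemma \ref{poisson} and let $X$ be standard normal and independent of $\xi$. By Lemma \ref{renewal}(b), the expected occupation measure of $X+\xi$ has a density bounded by some constant $C$. By \eqref{ito},
\[
M^n_t=\int_0^tf_n(X+\xi_s)\,ds+g_n(X+\xi_t)-g_n(X)
\]
is a martingale with $\E[(M_t^n)^2]\le C\En(g_n)\le CJ(f)/\pi$. Each $X+\xi_s$ has a density bounded by $1$, paths are locally bounded, and $f_n\to f$, $g_n\to g$ in $L^1_{\rm loc}$. So for fixed $t$ the variables $M^n_t$ converge in probability, hence in $L^1$, to
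\[
M_t=A^X_t+g(X+\xi_t)-g(X).
\]
Thus $M$ is an $L^2$-bounded martingale, and its c\`adl\`ag version converges. By Fubini's theorem, almost surely $A^X_t+g(X+\xi_t)$ tends to a finite limit $Z$ as $t\to\infty$ outside a null set of times.

In case (L) we have $g(X+\xi_t)\to0$, so $A_t^X\to Z$ by continuity of $A^X$. In case (B), Lemma \ref{poisson} shows that $X+\xi$ spends a finite time in $\{|g|>\eps\}$. Hence $\{t:|A^X_t-Z|>2\eps\}$ has finite measure for every $\eps>0$. As $A^X$ is Lipschitz, again $A_t^X\to Z$.

Consequently $r(x)=\P(A^x\text{ does not converge})$ vanishes for a.e.\ $x$. The Markov property gives $r=H^nr\le\theta^n$ everywhere, for all $n$. Therefore $r(0)=0$.

Finally, suppose that $\int(1+\Re\Psi)^{-1}<\infty$ and that \eqref{T1p} and \eqref{T2} hold. Then $e^{-\Psi}$ is integrable, so $\xi_1$ has a density, $\Lambda=\R\setminus\{0\}$, and $\Re\Psi\to\infty$ at infinity. For $0<|\lambda|\le1$ the ratios $\Re\Psi/\lambda^2$ and $|\lambda/\Psi|$ are bounded away from $0$. Hence so is $\Re(1/\Psi)$, and $\hat f$ is integrable there. Moreover
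\[
\Big(\int_{|\lambda|>1}\frac{|\hat f|}{|1+\Psi|}\,d\lambda\Big)^2\le J(f)\int_{|\lambda|>1}\frac{d\lambda}{\Re\Psi}<\infty .
\]
So there is a continuous $v$ vanishing at infinity with $\hat v=\hat f/(1+\Psi)$ on $\Lambda$. By (F1) and (F2), $v_\ph=Hf_\ph$ for all $\ph$, which is \eqref{T3}.
\end{proof}

For necessity we turn almost sure convergence from one starting point into a moment bound for all starting points. The iteration in Step 2 below is an argument of Khas'minskii type. For positive $f$ a similar one is used in \cite{KS}, following Batty \cite{Batty}.

\begin{lemma}\label{uniform}
Suppose that $A$ converges a.s., and let $S^x=\sup_t|A^x_t|$. Then $A^x$ converges a.s.\ for every $x$, and $C_0=\sup_x\E[(S^x)^2]<\infty$. The bounded function $g(x)=\E[A^x_\infty]$ satisfies $\int_x^{x+1}|g|\to0$ as $x\to\infty$. In case (L), $g(+\infty)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $p(x)=\E[1\wedge S^x]$. We show that, as $x\to\infty$, $\int_x^{x+1}p\to0$ in case (B) and $p(x)\to0$ in case (L).

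Suppose not. In case (B) there are then $\eps>0$, $x_n\to\infty$ and compact sets $K_n\subset[x_n,x_n+1]$ of measure at least $\eps$ on which $p\ge\eps$. In case (L), Lemma \ref{renewal}(c) and the continuity of translations in $L^1_{\rm loc}$ show that $x\mapsto\sup_{s\le t}|A^x_s|$ is continuous in probability for each $t$. Hence $p$ is lower semicontinuous, and there are $\eps>0$ and non-degenerate compact intervals $K_n\subset[n,\infty)$ on which $p\ge\eps$.

Let $T_n$ be the entrance time of $\xi$ into $K_n$. The strong Markov property gives $U(K_n)\le\P(T_n<\infty)\sup_yU(K_n-y)$. By Lemma \ref{renewal}(b) in case (B), and (c) in case (L), it follows that $\liminf_n\P(T_n<\infty)>0$. On the other hand $\xi_{T_n}\in K_n$ when $T_n<\infty$, so
\[
\eps\,\P(T_n<\infty)\le\E\Big[1\wedge\sup_{t\ge T_n}|A_t-A_{T_n}|\,;\,T_n<\infty\Big].
\]
The right side tends to $0$, because $T_n\to\infty$ and $A$ converges. This contradiction proves the claim. Splitting $H^{*n}$ into its singular and absolutely continuous parts, we deduce that
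\begin{equation}\label{Hp}
\limsup_{x\to\infty}H^np(x)\le\theta^n .
\end{equation}

\emph{Step 2.} There are $a,K>0$ with $\P(S^x\ge K)\le1/4$ for $x\ge a$. In case (L) this is immediate from Step 1. In case (B), let $e_n$ be a sum of $n$ independent standard exponential variables, independent of $\xi$. Then
\[
\P(S^x\ge K)\le\P\big(e_n\|f\|_\infty>K-1\big)+H^np(x),
\]
and we use \eqref{Hp}, choosing first $n$ and then $K$ and $a$.

Now let $x<a$. Until $x+\xi$ enters $[a,\infty)$, $|A^x|$ is at most $\int_0^\infty(|f|1_{[0,a]})(x+\xi_s)\,ds$. By Lemma \ref{renewal}, the mean of this variable is bounded in $x$. After enlarging $K$, we therefore have $\P(S^x\ge K)\le1/2$ for all $x\in\R$. Since $A^x$ is continuous, the strong Markov property at the times when $|A^x|$ first reaches $K,2K,\dots$ gives $\P(S^x>nK)\le2^{-n}$. Hence $C_0<\infty$.

\emph{Step 3.} Let $r(x)=\E[1\wedge(\limsup_tA_t^x-\liminf_tA_t^x)]$. Then $r=H^{m+n}r\le2H^m(H^np)$. Letting $m\to\infty$ and using \eqref{Hp}, we get $r\le2\theta^n$ for all $n$. So $r=0$, and every $A^x$ converges a.s. Finally $|g(x)|\le\E[S^x]\le p(x)+\sqrt{C_0p(x)}$, and Step 1 gives the remaining assertions.
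\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmL}, Necessity]
Suppose that $A$ converges a.s., and let $g$ be as in Lemma \ref{uniform}. By the Markov property,
\[
M_t^x=A^x_t+g(x+\xi_t)-g(x)=\E[A^x_\infty\mid\F_t]-g(x)
\]
is a martingale with second moments at most $C_0$. For $\ph\in C_c^\infty$, Fubini's theorem shows that
\begin{equation}\label{moll}
\int\ph(z)M_t^{x-z}\,dz=\int_0^tf_\ph(x+\xi_s)\,ds+g_\ph(x+\xi_t)-g_\ph(x)
\end{equation}
is a martingale too. Comparing with \eqref{ito}, we see that $\int_0^t(f_\ph+Lg_\ph)(x+\xi_s)\,ds$ is a continuous martingale of finite variation, so it vanishes. Differentiating at $t=0$ gives $f_\ph=-Lg_\ph$.

A primitive of $Lg_\ph$ is
\[
G(x)=\mu g_\ph(x)+\tfrac{\sigma^2}2g_\ph'(x)+\int\Pi(dy)\int_0^y\big(g_\ph(x+z)-g_\ph(x)\big)\,dz .
\]
By Lemma \ref{uniform}, $g_\ph$ and $g'_\ph$ tend to $0$ at $+\infty$. The inner integral is bounded by a constant times $|y|\wedge y^2$, so $G(+\infty)=0$. Since $F_\ph+G$ is constant, \eqref{T1p} holds, and so does \eqref{T1} in case (B).

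Next put $q(x)=\E[(M_1^x)^2]\le C_0$. By the Markov property and the orthogonality of martingale increments,
\[
Uq(x)=\int_0^\infty\Big(\E[(M^x_{t+1})^2]-\E[(M^x_t)^2]\Big)\,dt\le C_0 .
\]
Hence $q\in L^1$ by Lemma \ref{renewal}(b). Take $t=1$ and $\ph=\ph_n$ in \eqref{moll}, and integrate the second moment over $x$. Jensen's inequality gives $\En(g_{\ph_n})\le\|q\|_1$. By Lemma \ref{energy} and (F1), $\hat f\hat\ph_n=\Psi\widehat{g_{\ph_n}}$ lies in $L^2_{\rm loc}(\Lambda)$, and
\[
\int_\Lambda|\hat f\hat\ph_n|^2\,\Re\frac1\Psi\,d\lambda=\pi\,\En(g_{\ph_n})\le\pi\|q\|_1 .
\]
As $\hat\ph_n\to1$ locally uniformly, \eqref{T2} follows.

In case (L), the function $v=g-Hg$ is bounded, tends to $0$ at $+\infty$, and satisfies $v_\ph=-HLg_\ph=Hf_\ph$. This is \eqref{T3}.
\end{proof}

\section*{Proof of Theorem \ref{thmK}}

Renewal theory is no longer available. In its place we use that $\xi_t$ is a symmetric function of independent, identically distributed increments. For complex $Z$ we write $\Var Z=\E|Z-\E Z|^2$.

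Inequality \eqref{dks} below is a weak form of the maximal correlation bound of Dembo/Kagan/Shepp \cite{DKS}. The passage from it to a maximal inequality is McLeish's mixingale argument \cite{McLeish}.

\begin{lemma}\label{maximal}
For $n\ge0$ let $B_n$ be centred, square integrable and measurable with respect to $\sigma(\xi_r:2^n\le r\le2^{n+2})$. There is an absolute constant $C$ such that, for all $N$,
\[
\E\Big[\sup_{m\ge N}\Big|\sum_{n=N}^mB_n\Big|^2\Big]\le C\sum_{n\ge N}\E[B_n^2].
\]
In particular, $\sum B_n$ converges a.s.\ if $\sum\E[B_n^2]<\infty$.
\end{lemma}

\begin{proof}
Let $0<s\le t$, and let $Z$ be centred, square integrable and $\sigma(\xi_r:r\ge t)$-measurable. Then $\E[Z\mid\F_t]=h(\xi_t)$ for some $h$. For $1\le j\le\lfloor t/s\rfloor$, the spaces of centred square integrable functions of $\xi_{js}-\xi_{(j-1)s}$ are mutually orthogonal. The projection of $h(\xi_t)$ onto the $j$-th space is $P_{t-s}h(\xi_{js}-\xi_{(j-1)s})$. These projections have the same law, and the first is $\E[Z\mid\F_s]$. Bessel's inequality gives
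\begin{equation}\label{dks}
\big\|\E[Z\mid\F_s]\big\|_2^2\le\frac{\|Z\|_2^2}{\lfloor t/s\rfloor}\le\frac{2s}t\,\|Z\|_2^2 .
\end{equation}
For $j\ge0$ put $d_{n,j}=\E[B_n\mid\F_{2^{n+2-j}}]-\E[B_n\mid\F_{2^{n+1-j}}]$. By \eqref{dks}, $B_n=\sum_jd_{n,j}$ and $\|d_{n,j}\|_2^2\le2^{3-j}\|B_n\|_2^2$. For fixed $j$, the $d_{n,j}$ are martingale differences in $n$. Apply Doob's inequality for each $j$ and sum the resulting $L^2$ norms over $j$.
\end{proof}

\begin{lemma}\label{reduction}
If \eqref{K1} and \eqref{K3} hold, then almost surely $A_T\log2-\int_1^T\E[Y_t]\,\frac{dt}t$ has a finite limit as $T\to\infty$.
\end{lemma}

\begin{proof}
By the Borel-Cantelli lemma, $D_n\to0$ a.s. For $2^n\le t\le2^{n+1}$,
\begin{equation}\label{osc}
\sup_{t\le s\le2t}|A_s-A_t|\le2D_n+D_{n+1}.
\end{equation}
So almost surely $Y_t=A_{2t}-A_t$ for large $t$ and $Y_t\to0$. Hence also $\E[Y_t]\to0$. Moreover
\[
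\int_1^T(A_{2t}-A_t)\,\frac{dt}t=\int_T^{2T}A_t\,\frac{dt}t-\int_1^2A_t\,\frac{dt}t=A_T\log2-\int_1^2A_t\,\frac{dt}t+o(1).
\]
It remains to show that $\int_1^T(Y_t-\E Y_t)\,dt/t$ converges a.s. Along $T=2^n$ this follows from \eqref{K3} and Lemma \ref{maximal}, applied to $B_n=\int_{2^n}^{2^{n+1}}(Y_t-\E Y_t)\,dt/t$. It extends to all $T$ because $Y_t-\E Y_t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}, Sufficiency]
Combine Lemma \ref{reduction} with \eqref{K2}.
\end{proof}

The main point of the converse is \eqref{K3}. We must exclude that neighbouring blocks have non-summable variances which cancel each other.

\begin{proof}[Proof of Theorem \ref{thmK}, Necessity]
Suppose that $A$ converges a.s. Let $R_m$ count the $n\le m$ with $D_n>\eps$. Lemma \ref{maximal} gives $\Var R_m\le C\,\E R_m$. If $\E R_m\to\infty$, Chebyshev's inequality and monotonicity would give $R_m\to\infty$ a.s., contradicting $D_n\to0$. So \eqref{K1} holds. By Lemma \ref{reduction}, \eqref{K2} will follow once we prove \eqref{K3}.

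\emph{Step 1: truncation.} Choose constants $c_n$ with
\[
\E\Big[1\wedge\int_n^{n+1}|f(\xi_s)|1_{\{|f(\xi_s)|>c_n\}}\,ds\Big]\le2^{-n},
\]
and put
\[
\bar A_t=\int_0^tf(\xi_s)1_{\{|f(\xi_s)|\le c_{\lfloor s\rfloor}\}}\,ds,\qquad Q_t=e^{i(\bar A_{2t}-\bar A_t)} .
\]
Almost surely $A-\bar A$ has finite total variation on $[0,\infty)$, so $\bar A$ converges. For an absolute constant $C$,
\[
\E|Q_t-e^{iY_t}|^2\le C\big(2^{-t}+\P(|A_{2t}-A_t|>1)\big).
\]
By \eqref{K1} and \eqref{osc}, the right side is $dt/t$-integrable on $[1,\infty)$. Since $|e^{iy}-e^{iz}|\ge|y-z|/2$ for $y,z\in[-1,1]$, we also have $\Var Y_t\le4\Var e^{iY_t}$. It therefore suffices to prove
\begin{equation}\label{goal}
\int_1^\infty\Var(Q_t)\,\frac{dt}t<\infty .
\end{equation}

\emph{Step 2: a variance bound.} Consider the c\`adl\`ag martingale $N_t=\E[e^{i\bar A_\infty}\mid\F_t]$. The function $m(t)=\E|N_t|^2$ is non-decreasing and at most $1$. Put
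\[
W_t=e^{-i\bar A_t}N_t=\E\big[e^{i(\bar A_\infty-\bar A_t)}\mid\F_t\big].
\]
For fixed $t$, the Markov property shows that $W_t$ is a.s.\ a function of $\xi_t$. Also $\E W_t\to1$ as $t\to\infty$.

The Efron-Stein inequality \cite{ES} states that a square integrable symmetric function $W$ of i.i.d.\ variables $\Delta_1,\dots,\Delta_n$ satisfies
\[
\Var W\le n\,\E\big[\Var(W\mid\Delta_1,\dots,\Delta_{n-1})\big].
\]
Apply it to $W_t$ and the increments of $\xi$ over $n$ consecutive intervals of length $\delta=t/n$. With $c=\max_{k\le t}c_k$, we get
\begin{align*}
\Var W_t&\le n\,\E\big[\Var(W_t\mid\F_{t-\delta})\big]\le n\,\E|W_t-W_{t-\delta}|^2\\
&\le2n\big(m(t)-m(t-\delta)\big)+2nc^2\delta^2 .
\end{align*}
Letting $n\to\infty$ gives $\Var W_t\le2t\,m'(t)$ wherever $m$ is differentiable, which is almost everywhere. Hence
\begin{equation}\label{varW}
\int_0^\infty\Var(W_t)\,\frac{dt}t\le2 .
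\end{equation}

\emph{Step 3: conclusion.} We have $|Q_t|=1$ and $Q_tW_{2t}-W_t=e^{-i\bar A_t}(N_{2t}-N_t)$. Therefore
\begin{align*}
|\E W_{2t}|^2\,\Var Q_t&\le\E\big|Q_t\,\E W_{2t}-\E W_t\big|^2\\
&\le3\big(\Var W_{2t}+\Var W_t+m(2t)-m(t)\big).
\end{align*}
The right side is $dt/t$-integrable on $[1,\infty)$, by \eqref{varW} and because $\int_1^\infty(m(2t)-m(t))\,dt/t\le\log2$. Since $\E W_{2t}\to1$ and $\Var Q_t\le1$, this proves \eqref{goal}.
\end{proof}

\end{document}
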